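\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2cm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{The exact coefficient of logarithmic regret in online convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimax regret of sequential prediction with a given smooth, strongly convex loss on $\R^d$ and an arbitrary sequence of outcomes. The regret is known to be of order $\log T$, but its coefficient has been found only for special losses. Under a nondegeneracy condition on the gradients, we show that the regret divided by $\log T$ converges, and we identify the limit as the value of a deterministic control problem. For a single parameter the limit is half the largest effective dimension of the model, exactly as for independent, identically distributed outcomes. For two or more parameters such outcomes need not be least favorable. The ratio of the two coefficients never exceeds $d$, and a polynomial regression model brings it within any $\ve$ of $(d+1)/2$ or above.
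\end{abstract}

\section{Introduction}

We consider a learner who repeatedly chooses a parameter $w\in\R^d$, observes an outcome $z$, and suffers a loss $\ell(w,z)$. The regret after $T$ rounds is the excess of the learner's total loss over that of the best fixed parameter. For strongly convex losses, regret of order $\log T$ is attainable whatever the outcomes are \citep{HAK}. This work concerns two questions about a given loss. What is the coefficient of $\log T$ in the minimax regret? Is it the same as when the outcomes are independent and identically distributed (iid)?

For iid outcomes the answer comes from classical $M$-estimation. Let $A$ be the expected Hessian of the loss and $C$ the covariance of its gradient, both at the minimizer of the risk. The empirical minimizer has excess risk about $\tr(A^{-1}C)/(2t)$ after $t$ observations, and $\tr(A^{-1}C)$ is called the effective dimension; see \citet{White} and \citet{OB}. Summation over $t$ gives half the effective dimension as the coefficient of $\log T$. \citet{GdR} obtain this coefficient for plug-in codes in one-parameter exponential families.

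For arbitrary outcomes, sharp results rely on the special form of the loss. They include the logarithmic loss on a finite alphabet \citep{XB}, portfolio selection \citep{OC}, quadratic losses with a fixed Hessian \citep{TW,KMB}, and linear regression \citep{Vovk,AW}. \citet{Yamanishi} bounds the regret for more general parametric losses by means of mixture strategies. \citet{ABRT} solve the game in which the adversary may use \emph{every} function with given bounds on its gradient and curvature, whereas here the loss is fixed. \citet{AABR} express the minimax regret as a supremum over stochastic processes, and they compare independent with dependent adversaries. Their formula is exact, but it does not give the coefficient. In recent work on online $D$-optimal design, \citet{AO} first bound the effective dimension and then, by arguments specific to the log-determinant, attain the same order of regret against an adversary. To our knowledge, neither of the two questions has been answered for a general loss.

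We answer both for smooth, strongly convex losses. The coefficient is the largest long-run average of $\frac12\tr(H^{-1}C)$, where $C$ is the \emph{current} covariance of the gradient and $H$ is the average of the \emph{past} Hessians. The adversary controls both by changing the distribution of the outcomes on the time scale $\log t$, without changing the best parameter. The upper bound holds for every loss in the class. The matching lower bound needs a nondegeneracy condition, which holds, for instance, as soon as the loss contains a linear noise term ranging over a ball, however small.

When $d=1$, and more generally when the Hessians of different outcomes are proportional, a constant distribution is the adversary's best choice, and the iid coefficient is the minimax coefficient. In every dimension $d\ge2$ this can fail. We give a polynomial regression model in which the iid coefficient is close to $d/2$, while the minimax coefficient is at least about $d(d+1)/4$. The ratio is never larger than $d$, so its worst value is determined within a factor of two.

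Several tools are borrowed. The learner is built from a potential, in the manner of \citet{RSS}, and control problems have been used for other prediction games by \citet{DK}. The dual formula for the control problem adapts the inf--sup formula for Ma\~n\'e's critical value \citep{CIPP}. An adversary that keeps the current empirical minimizer optimal is used for the quadratic loss in \citet{AABR}. The log-determinant argument behind the factor $d$ is that of \citet{AW} and \citet{HAK}.

Section \ref{sec:problem} sets up the game. Section \ref{sec:ideal} introduces the control problem and its dual, and Section \ref{sec:iid} treats iid outcomes. The main theorems are in Section \ref{sec:main}, together with a two-dimensional example that is solved explicitly. Polynomial regression is the subject of Section \ref{sec:poly}, and Section \ref{sec:discussion} lists what remains open. All proofs are collected in the Appendix.

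\section{Problem Statement}\label{sec:problem}

The outcomes belong to a compact metric space $Z$. Throughout the paper we assume the following.
\begin{itemize}
\item[(A)] The loss $\ell:\R^d\times Z\to\R$ and its derivatives in $w$ up to order three are jointly continuous, and $\nabla^2\ell(w,z)\succeq mI$ for some $m>0$.
\end{itemize}
Here $\succeq$ is the positive semi-definite order. We write $g=\nabla\ell$ and $h=\nabla^2\ell$. In round $t$ the learner chooses $w_t\in\R^d$ as a function of $z_1,\ldots,z_{t-1}$. The minimax regrets for arbitrary and for iid outcomes are
\[
R_T:=\inf\ \sup_{z_1,\ldots,z_T}\mathrm{Reg}_T,\qquad
R_T^{\rm iid}:=\inf\ \sup_{\rho}\,E_\rho\,\mathrm{Reg}_T,\qquad
\mathrm{Reg}_T:=\sum_{t=1}^T\ell(w_t,z_t)-\min_w\sum_{t=1}^T\ell(w,z_t).
\]
The infima are over the learner's strategies, and $\rho$ ranges over the distributions on $Z$. Clearly $R_T\ge R_T^{\rm iid}$.

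Each $\rho$ has a unique minimizer $w(\rho)$ of $\int\ell(w,z)\rho(dz)$. By strong convexity, $w(\rho)$ is weakly continuous in $\rho$ and $|w(\rho)|\le r:=\max_z|g(0,z)|/m$. The set $\cW$ of these minimizers is therefore compact. For $w\in\cW$ put
\[
\cP(w):=\Big\{\rho:\int g(w,z)\rho(dz)=0\Big\},\quad
A(w,\rho):=\int h(w,z)\rho(dz),\quad
C(w,\rho):=\int g(w,z)g(w,z)^t\rho(dz).
\]
Thus $\cP(w)$ consists of the distributions under which $w$ is optimal. Half the largest effective dimension is
\[
\lambda_0:=\max_{w\in\cW}\lambda_0(w),\qquad \lambda_0(w):=\max_{\rho\in\cP(w)}\tfrac12\tr\big[A(w,\rho)^{-1}C(w,\rho)\big].
\]
Fix $M$ such that $h(w,z)\preceq MI$ whenever $|w|\le r+1$, and let $\cH:=\{H: mI\preceq H\preceq MI\}$.

\section{The regret against an idealized adversary}\label{sec:ideal}

After $t\ge1$ rounds let $v_t\in\cW$ be the minimizer of $\sum_{s\le t}\ell(\cdot,z_s)$, which we call the leader, and let $F_t$ be the minimal value. Put
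\[
H_t:=\frac1t\sum_{s\le t}h(v_t,z_s)\in\cH,\qquad \Gamma_t[u]:=\frac1t\sum_{s\le t}D_wh(v_t,z_s)[u].
\]
The regret decomposes as
\begin{equation}\label{eq:decomp}
\mathrm{Reg}_T=\ell(w_1,z_1)-F_1+\sum_{t=1}^{T-1}\big[\ell(w_{t+1},z_{t+1})-(F_{t+1}-F_t)\big].
\end{equation}

\begin{lemma}\label{lem:step}
Write $g=g(v_t,z_{t+1})$ and $h=h(v_t,z_{t+1})$. Uniformly over all sequences of outcomes,
\begin{align}
v_{t+1}-v_t&=-H_t^{-1}g/t+O(t^{-2}),\label{eq:v}\\
F_{t+1}-F_t&=\ell(v_t,z_{t+1})-g^tH_t^{-1}g/(2t)+O(t^{-2}),\label{eq:F}\\
H_{t+1}-H_t&=\big(h-H_t-\Gamma_t[H_t^{-1}g]\big)/t+o(1/t).\label{eq:H}
\end{align}
\end{lemma}

Suppose that, given the past, $z_{t+1}$ is drawn from some $\rho_t\in\cP(v_t)$. Then no choice of $w_{t+1}$ has smaller expected loss than $v_t$, and \eqref{eq:F} gives, for every learner,
\begin{equation}\label{eq:lowstep}
E\big[\ell(w_{t+1},z_{t+1})-(F_{t+1}-F_t)\mid\text{past}\big]\ge\frac{\tr[H_t^{-1}C(v_t,\rho_t)]}{2t}-O(t^{-2}).
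\end{equation}
Such an adversary barely moves the leader, but by \eqref{eq:H} it can still steer $H_t$. This suggests freezing the leader and passing to the time $s=\log t$.

Fix $w\in\cW$. A \emph{schedule} at $w$ is a periodic map $s\mapsto\rho_s\in\cP(w)$ that is piecewise constant, with finitely many pieces in a period. Write $A_s=A(w,\rho_s)$ and $C_s=C(w,\rho_s)$, and let
\[
H(s):=\int_0^\infty e^{-u}A_{s-u}\,du\in\cH
\]
be the periodic solution of $H'=A_s-H$. The \emph{value} of a schedule of period $S$ is
\begin{equation}\label{eq:value}
\frac1S\int_0^S\tfrac12\tr\big[H(s)^{-1}C_s\big]\,ds .
\end{equation}
Let $\lambda(w)$ be the supremum of these values, and define the \emph{ideal coefficient}
\[
\lambda:=\sup_{w\in\cW}\lambda(w).
\]
Constant schedules show that $\lambda(w)\ge\lambda_0(w)$. Since \eqref{eq:value} is continuous under uniform approximation of $(A_s,C_s)$, piecewise continuous schedules may be used as well. Schedules give lower bounds on $\lambda(w)$, and the next result supplies upper bounds.

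\begin{proposition}\label{prop:dual}
For every $w\in\cW$,
\[
\lambda(w)=\inf_\Phi\ \max_{H\in\cH,\ \rho\in\cP(w)}\Big\{\tfrac12\tr\big[H^{-1}C(w,\rho)\big]+D\Phi(H)\big[A(w,\rho)-H\big]\Big\},
\]
where $\Phi$ ranges over the functions that are smooth in a neighborhood of $\cH$.
\end{proposition}

\section{The case of independent outcomes}\label{sec:iid}

The following statement is essentially classical. We include it because it is the benchmark for what follows, and because it needs no assumption beyond (A).

\begin{theorem}\label{thm:iid}
$\displaystyle\lim_{T\to\infty}R_T^{\rm iid}/\log T=\lambda_0$.
\end{theorem}

The upper bound is attained by following the leader, that is, by $w_{t+1}=v_t$. The lower bound comes from a P\'olya urn.

\section{Arbitrary outcomes}\label{sec:main}

\subsection{The minimax coefficient}

Call a unit vector $n$ a \emph{supporting vector} at $w\in\cW$ if $n^tg(w,z)\ge0$ for all $z\in Z$. Call $w$ \emph{regular} if it has no supporting vector. Equivalently, the origin is an interior point of the convex hull of the gradients at $w$.

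\begin{theorem}\label{thm:bounds}
(i) For every $\ve>0$ there are a constant $c_\ve$ and a strategy, which does not use $T$, such that $\mathrm{Reg}_T\le(\lambda+\ve)\log T+c_\ve$ for all $T$ and all outcomes.

(ii) If $w\in\cW$ is regular, then $\liminf_{T\to\infty}R_T/\log T\ge\lambda(w)$.
\end{theorem}

The strategy in (i) plays the leader plus a correction of order $1/t$. The adversary in (ii) is random and ignores the learner's actions, so the bound also applies to randomized learners. The two bounds meet under the following condition, which says that the hull of the gradients has nonempty interior and has no corner at the origin.
\begin{itemize}
\item[(S)] Every $w\in\cW$ has at most one supporting vector.
\end{itemize}

\begin{theorem}\label{thm:main}
Under (A) and (S),
\[
\lim_{T\to\infty}\frac{R_T}{\log T}=\lambda .
\]
\end{theorem}

Condition (S) can always be secured by an arbitrarily small enlargement of the outcome space, and this changes $\lambda$ arbitrarily little.

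\begin{proposition}\label{prop:noise}
Let $\ell$ satisfy (A). For $\eta>0$, consider the loss $\ell(w,z)+\xi^tw$ with outcomes $(z,\xi)$, where $z\in Z$ and $|\xi|\le\eta$. This loss satisfies (A) and (S), and its minimax coefficient tends to $\lambda$ as $\eta\downarrow0$.
\end{proposition}

\subsection{Comparison with independent outcomes}

\begin{theorem}\label{thm:compare}
We always have $\lambda_0\le\lambda\le d\,\lambda_0$. If $h(w,z)=a(w,z)B(w)$ for a scalar function $a$ and a matrix function $B$, then $\lambda=\lambda_0$. In that case $R_T/\log T\to\lambda_0$, whether or not (S) holds.
\end{theorem}

The second statement covers every loss with $d=1$, and every loss whose Hessian does not depend on the outcome. For $d=1$ the coefficient is explicit. Every mean-zero distribution on the line is a mixture of mean-zero distributions on at most two points, and therefore
\[
\lambda=\frac12\sup\frac{|g_1g_2|\,(|g_1|+|g_2|)}{|g_2|h_1+|g_1|h_2}.
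\]
Here $g_i=g(w,z_i)$ and $h_i=h(w,z_i)$, and the supremum is over all $w,z_1,z_2$ with $g_1<0<g_2$ (it is zero if there are none). With two outcomes, $2\lambda$ is the constant that \citet{HKW} found for prediction with expert advice. For $\ell=(w-z)^2/2$ and $z\in[-1,1]$ we get $\lambda=1/2$, in agreement with \citet{TW}.

To see that $\lambda$ can exceed $\lambda_0$ we use losses of the form
\begin{equation}\label{eq:family}
\ell(w,z)=u_z^tw+\tfrac12w^tA_zw+\tfrac{\kappa}{4}|w|^4 .
\end{equation}
We assume that $u_z$ and $A_z\succ0$ are continuous in $z$, that the $u_z$ span $\R^d$, and that $Z$ has a continuous involution which fixes $A_z$ and reverses the sign of $u_z$. The penalty is common to all outcomes. It confines the leader to a small ball, so that only $w=0$ matters.

\begin{lemma}\label{lem:local}
For the loss \eqref{eq:family} with $\kappa>0$, the point $w=0$ is regular, and $\lambda(0)$ and $\lambda_0(0)$ do not depend on $\kappa$. As $\kappa\to\infty$, we have $\lambda\to\lambda(0)$ and $\lambda_0\to\lambda_0(0)$.
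\end{lemma}

\subsection{An example with two parameters}\label{sec:circle}

For a complex number $\zeta$ let $J(\zeta):=\begin{pmatrix}\re\zeta&\im\zeta\\ \im\zeta&-\re\zeta\end{pmatrix}$. Fix $\psi\in(0,\pi/2)$, and put $a=\cos\psi$ and $b=\sin\psi$. Take the loss \eqref{eq:family} with an angle $\theta$ as the outcome, and with
\[
A_\theta=I+aJ(e^{2i\theta}),\qquad u_\theta=\sqrt2\,\big(\cos(\theta+\psi/2),\ \sin(\theta+\psi/2)\big)^t .
\]
The involution is $\theta\mapsto\theta+\pi$. A distribution $\rho\in\cP(0)$ enters only through $y=\int e^{2i\theta}d\rho$, which can be any point of the unit disc: $A=I+aJ(y)$ and $C=I+J(e^{i\psi}y)$. If $H=I+J(\zeta)$, the dynamics and the payoff are
\begin{equation}\label{eq:circle}
\zeta'=ay-\zeta,\qquad \tfrac12\tr(H^{-1}C)=\frac{1-\re(\bar\zeta e^{i\psi}y)}{1-|\zeta|^2}.
\end{equation}
A constant schedule has $\zeta=ay$, and its payoff is $1$ for every $y$. Hence $\lambda_0(0)=1$. The rotating schedule $y=e^{ibs}$ has $\zeta=ay/(1+ib)$, and its payoff is $1+a/2$.

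No schedule does better. Put $\Phi=-\frac12(1+1/a)\log(1-|\zeta|^2)$. By \eqref{eq:circle},
\[
\tfrac12\tr(H^{-1}C)+\frac{d\Phi}{ds}
=\frac{1-(1+1/a)|\zeta|^2+\re\big(\bar\zeta y(1-ib)\big)}{1-|\zeta|^2}
\le1+\frac a2-\frac{\big(|\zeta|\sqrt{2-a^2}-a\big)^2}{2a(1-|\zeta|^2)} .
\]
Averaging over a period gives $\lambda(0)=1+a/2$. For instance, with $a=0.8$ and large $\kappa$, the regret is about $\log T$ for iid outcomes and about $1.4\log T$ for arbitrary outcomes.

\section{Polynomial regression}\label{sec:poly}

Let $\phi(x)=(1,x,\ldots,x^{d-1})^t$, so that $w$ represents the polynomial $p_w(x)=w^t\phi(x)$. An outcome is a location $x\in[0,S]$ together with a sign $\sigma=\pm1$, and the loss is
\begin{equation}\label{eq:poly}
\ell\big(w,(x,\sigma)\big)=\sigma p_w(x)+\frac12\int_0^\infty p_w(x-u)^2e^{-u}\,du+\frac\kappa4|w|^4 .
\end{equation}
The polynomial is thus fitted by least squares on an exponential window to the left of $x$, and the noise enters at the right end of the window. This is a loss of the form \eqref{eq:family}.

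\begin{theorem}\label{thm:poly}
For every $d\ge1$ and $\ve>0$ there are $S$ and $\kappa$ such that the loss \eqref{eq:poly} satisfies
\[
\frac d2\le\lim_{T\to\infty}\frac{R_T^{\rm iid}}{\log T}\le\frac d2+\ve,\qquad
\liminf_{T\to\infty}\frac{R_T}{\log T}\ge\frac{d(d+1)}4-\ve .
\]
\end{theorem}

At $w=0$ the effective dimension of this model equals $d$ for \emph{every} distribution of the locations. The adversary gains by moving the location to the right at unit speed in $\log t$. The noise then always falls at the edge of the accumulated design, where the fitted polynomial is least precise.

Together with Theorems \ref{thm:iid}, \ref{thm:bounds} and \ref{thm:compare}, this answers the second question. Among the losses on $\R^d$ with $\lambda_0>0$, the supremum of $\limsup_T R_T/R_T^{\rm iid}$ lies between $(d+1)/2$ and $d$. In particular, iid outcomes are asymptotically least favorable for all losses if and only if $d=1$.

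\section{Discussion}\label{sec:discussion}

We have expressed the coefficient of logarithmic regret through a control problem whose only state is the averaged Hessian. The effective dimension is the value of that problem at its stationary points. A regret bound for arbitrary outcomes that depends on the loss only through its largest effective dimension must therefore, in general, carry an extra factor of order $d$.

Three points are not settled here. First, without (S) we have only the bounds of Theorems \ref{thm:iid} and \ref{thm:bounds}, and we do not claim that the limit is then always $\lambda$. Second, the parameter is unconstrained and each loss is strongly convex. The results carry over to a convex parameter set that contains $\cW$ in its interior, since our strategy stays in such a set after a bounded number of rounds. They do not cover active constraints or singular Hessians, and so they do not apply directly to portfolio selection or to online $D$-optimal design. Third, for $d\ge2$ we do not know the exact worst ratio of the two coefficients. The example of Section \ref{sec:circle} approaches $3/2$ as $a\to1$, which is the value $(d+1)/2$ of Theorem \ref{thm:poly}, and it is natural to ask whether $(d+1)/2$ is also an upper bound.

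\clearpage
\section{Appendix: Proofs}

The letter $K$ denotes constants that depend only on the loss and on objects already fixed, and $\|\cdot\|$ is the operator norm. We use two elementary facts. The set of distributions on $Z$ is weakly compact, and integrals of jointly continuous functions of $(w,z)$ are jointly continuous in $(w,\rho)$. Also, by Carath\'eodory's theorem, any $\rho\in\cP(w)$ can be replaced by a finitely supported member of $\cP(w)$ with the same $A(w,\rho)$ and $C(w,\rho)$.

\subsubsection*{Proof of Lemma \ref{lem:step}}
Let $L=\sum_{s\le t+1}\ell(\cdot,z_s)$ and $\Delta=v_{t+1}-v_t$. At $v_t$ the function $L$ has gradient $g$ and Hessian $tH_t+h$. It is $(t+1)m$-strongly convex, so $|\Delta|\le K/t$. Its third derivatives are $O(t)$ on the ball of radius $r$. Hence
\[
0=\nabla L(v_{t+1})=g+(tH_t+h)\Delta+O(t|\Delta|^2)=g+tH_t\Delta+O(1/t),
\]
which is \eqref{eq:v}. Next,
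\[
F_{t+1}=F_t+\ell(v_t,z_{t+1})+g^t\Delta+\tfrac12\Delta^t(tH_t+h)\Delta+O(t|\Delta|^3),
\]
and substituting \eqref{eq:v} gives \eqref{eq:F}. Finally, the third derivatives are uniformly continuous on compact sets, so
\[
H_{t+1}=\frac{t}{t+1}\big(H_t+\Gamma_t[\Delta]+o(1/t)\big)+\frac{h+O(1/t)}{t+1}.
\]
Together with \eqref{eq:v} this is \eqref{eq:H}. \qed

\subsubsection*{Proof of Proposition \ref{prop:dual}}
Along a schedule we have $\frac{d}{ds}\Phi(H(s))=D\Phi(H(s))[A_s-H(s)]$, and this has average zero over a period. Hence $\lambda(w)$ is at most the infimum.

For the converse, let $\cH'=\{H:\frac m2I\preceq H\preceq(M+\frac m2)I\}$. This convex set is invariant under $H'=A_s-H$. For $H\in\cH'$ and $S\ge0$, let $V_S(H)$ be the supremum of $\int_0^S\frac12\tr[H(s)^{-1}C_s]\,ds$ over piecewise constant controls in $\cP(w)$, where now $H(0)=H$. Two trajectories with the same control differ at time $s$ by $e^{-s}$ times their initial difference. Their payoffs therefore differ by at most $K$ times the norm of that difference, uniformly in $S$.

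This has two consequences. The functions $V_S$ are $K$-Lipschitz. Also, extending a control periodically and comparing with its periodic trajectory shows that $V_S(H)\le\lambda(w)S+K$. Thus
\[
\Phi_0(H):=\sup_{S\ge0}\big[V_S(H)-\lambda(w)S\big]
\]
is finite and $K$-Lipschitz on $\cH'$.

Fix $\rho\in\cP(w)$, with matrices $A$ and $C$, and put $H(s)=A+e^{-s}(H-A)$. Using $\rho$ for a time $\tau$ and then an arbitrary control, we get
\[
\Phi_0(H)\ge\int_0^\tau\tfrac12\tr[H(s)^{-1}C]\,ds-\lambda(w)\tau+\Phi_0(H(\tau)).
\]
Divide by $\tau$ and let $\tau\downarrow0$. At every interior point of $\cH'$ where $\Phi_0$ is differentiable, and so almost everywhere,
\begin{equation}\label{eq:sub}
\tfrac12\tr(H^{-1}C)+D\Phi_0(H)[A-H]\le\lambda(w).
\end{equation}

Let $U$ be a random symmetric matrix with a smooth density, with mean zero, and with $\|U\|\le\delta<m/4$. Then $\Phi(H):=E\,\Phi_0(H+U)$ is smooth near $\cH$, and $D\Phi(H)=E\,D\Phi_0(H+U)$. Apply \eqref{eq:sub} at $H+U$ and take expectations. The matrix inverse is convex, so $E(H+U)^{-1}\succeq H^{-1}$. For $H\in\cH$ it follows that
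\[
\tfrac12\tr(H^{-1}C)+D\Phi(H)[A-H]\le\lambda(w)+E\,D\Phi_0(H+U)[U]\le\lambda(w)+K\delta .
\]
Since $\delta$ is arbitrary, the proposition follows. \qed

\subsubsection*{Proof of Theorem \ref{thm:iid}}
Let the outcomes be iid with distribution $\rho$, put $w=w(\rho)$, and let the learner play $w_{t+1}=v_t$. By strong convexity, $|v_t-w|\le|t^{-1}\sum_{s\le t}g(w,z_s)|/m$. Moreover,
\[
\|H_t-A(w,\rho)\|\le K|v_t-w|+\Big\|\frac1t\sum_{s\le t}h(w,z_s)-A(w,\rho)\Big\|.
\]
Both $|v_t-w|$ and $\|H_t-A(w,\rho)\|$ thus have expectation $O(t^{-1/2})$, uniformly in $\rho$. By \eqref{eq:F}, the $t$-th term of the sum in \eqref{eq:decomp} has expectation at most $\lambda_0/t+O(t^{-3/2})$. Hence $R_T^{\rm iid}\le\lambda_0\log T+O(1)$.

For the lower bound, let $f(\rho)=\frac12\tr[A(w(\rho),\rho)^{-1}C(w(\rho),\rho)]$. This is a continuous function, and it attains its maximum $\lambda_0$ at a finitely supported $\rho^*$. Take deterministic points $z_1,\ldots,z_N$ of the support of $\rho^*$ whose empirical distribution tends to $\rho^*$ as $N\to\infty$. For $t\ge N$, draw $z_{t+1}$ from the empirical distribution $p_t$ of $z_1,\ldots,z_t$. This is a P\'olya urn. Therefore $p_t$ converges almost surely to a Dirichlet vector $p_\infty$ with $E|p_\infty-p_N|^2\le1/N$, and given $p_\infty$ the outcomes $z_{N+1},z_{N+2},\ldots$ are iid with distribution $p_\infty$ \citep{BM}.

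Present $z_{N+1},\ldots,z_{N+T}$ to the learner. The best fixed parameter has loss at most $F_{N+T}-F_N$ on these outcomes, as is seen by using $v_{N+T}$. Since $p_t\in\cP(v_t)$ and $H_t=A(v_t,p_t)$, inequality \eqref{eq:lowstep} bounds the expected regret from below by $\sum_{t=N}^{N+T-1}Ef(p_t)/t-O(1)$. Hence $\liminf R_T^{\rm iid}/\log T\ge Ef(p_\infty)$, and the right side tends to $\lambda_0$ as $N\to\infty$. \qed

\subsubsection*{Proof of Theorem \ref{thm:bounds}(i)}
We first construct one potential that works for all $w$. For each $w_0\in\cW$, Proposition \ref{prop:dual} gives a smooth $\Phi_{w_0}$ for which the maximum in that proposition is at most $\lambda+\ve$. There is an open neighborhood of $w_0$ such that, with the same $\Phi_{w_0}$, the maximum is at most $\lambda+2\ve$ at every $w\in\cW$ in the neighborhood. Otherwise there would be violating triples $(w_j,H_j,\rho_j)$ with $w_j\to w_0$ and $\rho_j\in\cP(w_j)$. A subsequence would converge to some $(w_0,H,\rho)$ with $\rho\in\cP(w_0)$, which is a contradiction.

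Cover $\cW$ by finitely many of these neighborhoods, with potentials $\Phi_i$. Choose smooth functions $\chi_i\ge0$ supported in the neighborhoods, with $\sum_i\chi_i=1$ on $\cW$. Put $\Phi(w,H)=\sum_i\chi_i(w)\Phi_i(H)$ and
\[
q(w,H,z):=\tfrac12g(w,z)^tH^{-1}g(w,z)+D_H\Phi(w,H)\big[h(w,z)-H\big].
\]
No derivative in $w$ appears in $q$, so the bounds for the $\Phi_i$ can be averaged. This gives
\begin{equation}\label{eq:unif}
\int q(w,H,z)\rho(dz)\le\lambda+2\ve\qquad\text{for all }w\in\cW,\ H\in\cH,\ \rho\in\cP(w).
\end{equation}

Next we remove the constraint on $\rho$. There is an $N$ such that
\[
\int q(w,H,z)\rho(dz)-N\Big|\int g(w,z)\rho(dz)\Big|\le\lambda+3\ve
\]
for all $w\in\cW$, $H\in\cH$ and \emph{all} distributions $\rho$. Indeed, $q$ is bounded, so violating triples for $N\to\infty$ would have $\int g\,d\rho\to0$, and a limit point would contradict \eqref{eq:unif}. The left side is the minimum of $\int(q+\delta^tg)\,d\rho$ over $|\delta|\le N$. This expression is affine and continuous in each of $\delta$ and $\rho$, and both range over compact convex sets. By the minimax theorem \citep{Sion}, there is a vector $\delta(w,H)$ of length at most $N$ such that
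\begin{equation}\label{eq:delta}
q(w,H,z)+\delta(w,H)^tg(w,z)\le\lambda+3\ve\qquad\text{for all }z\in Z.
\end{equation}

We can now describe the strategy. Define $b_t\in\R^d$ by requiring that, for all $x\in\R^d$,
\[
b_t^tx=D_w\Phi(v_t,H_t)\big[H_t^{-1}x\big]+D_H\Phi(v_t,H_t)\big[\Gamma_t[H_t^{-1}x]\big].
\]
The vector $b_t$ is uniformly bounded and is known after round $t$. The learner plays $w_1=0$ and
\[
w_{t+1}=v_t+\frac{\delta(v_t,H_t)+b_t}{t}.
\]
With $g$ and $h$ as in Lemma \ref{lem:step}, Taylor's formula and \eqref{eq:F} give
\[
\ell(w_{t+1},z_{t+1})-(F_{t+1}-F_t)=\frac1t\Big\{\big(\delta(v_t,H_t)+b_t\big)^tg+\tfrac12g^tH_t^{-1}g\Big\}+O(t^{-2}),
\]
while \eqref{eq:v} and \eqref{eq:H} give
\[
\Phi(v_{t+1},H_{t+1})-\Phi(v_t,H_t)=\frac1t\Big\{D_H\Phi(v_t,H_t)[h-H_t]-b_t^tg\Big\}+o(1/t).
\]
The terms in $b_t$ cancel when the two lines are added. By \eqref{eq:delta}, the sum is at most $(\lambda+4\ve)/t$ for all large $t$, uniformly in the outcomes. The potential is bounded on $\cW\times\cH$, so \eqref{eq:decomp} yields $\mathrm{Reg}_T\le(\lambda+4\ve)\log T+c_\ve$. \qed

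\subsubsection*{Proof of Theorem \ref{thm:bounds}(ii)}
Fix a regular point $w$ and a schedule $\rho_s$ at $w$, with finitely supported pieces and with value $\beta$. It suffices to show that $\liminf R_T/\log T\ge\beta$.

By regularity there are a finite set $Z_0\subset Z$ and $c>0$ such that $\conv g(v,Z_0)$ contains the ball of radius $c$ about the origin for all $v$ near $w$. Let $\eta>0$ be small and $|v-w|\le\eta$. The vector $e=\int g(v,z)\rho_s(dz)$ has length at most $M\eta$. If $e\ne0$, mix $\rho_s$ with a distribution on $Z_0$ whose mean gradient at $v$ is $-ce/|e|$, giving the latter the weight $|e|/(c+|e|)$. We obtain a distribution $\rho_s^v\in\cP(v)$ within $K\eta$ of $\rho_s$ in total variation. Here and below $K$ does not depend on $\eta$.

The adversary starts with $t_0$ deterministic outcomes whose empirical distribution approximates $\rho_0$, so that $v_{t_0}\to w$ as $t_0\to\infty$. Let $\tau$ be the first $t\ge t_0$ with $|v_t-w|>\eta$. For $t_0\le t<\tau$ the outcome $z_{t+1}$ is drawn from $\rho_{\log t}^{v_t}$. For $t\ge\tau$ it is drawn from the empirical distribution of the past. In both cases its conditional distribution $\nu_t$ belongs to $\cP(v_t)$. The loss is bounded below, so \eqref{eq:decomp} and \eqref{eq:lowstep} show that for every learner
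\begin{equation}\label{eq:lowsum}
E\,\mathrm{Reg}_T\ge E\sum_{t=t_0}^{T-1}\frac{\tr[H_t^{-1}C(v_t,\nu_t)]}{2t}-c(t_0).
\end{equation}

By \eqref{eq:v}, $v_t-v_{t_0}$ is the sum of a martingale with second moment $O(1/t_0)$ and a remainder that is $O(1/t_0)$. Doob's inequality therefore allows us to fix $t_0$ so large that $P(\tau=\infty)\ge1-\eta$.

We now work on the event $\{\tau=\infty\}$. There $\|C(v_t,\nu_t)-C_{\log t}\|\le K\eta$ for all $t\ge t_0$, and $H_t$ is within $K\eta$ of $t^{-1}\sum_{j\le t}h(w,z_j)$. For $j\ge t_0$, the conditional mean of $h(w,z_{j+1})$ is within $K\eta$ of $A_{\log j}$. The schedule has $O(\log t)$ jumps between $0$ and $\log t$, so
\[
\frac1t\sum_{1\le j<t}A_{\log j}=\frac1t\int_0^tA_{\log x}\,dx+o(1)=H(\log t)+o(1).
\]
By the strong law for bounded martingale differences, $\limsup_t\|H_t-H(\log t)\|\le K\eta$ almost surely on the event.

The function $s\mapsto\frac12\tr[H(s)^{-1}C_s]$ is periodic and piecewise Lipschitz, with mean $\beta$. Its values at $s=\log t$, weighted by $1/t$ and summed over $t<T$, therefore total $\beta\log T+O(1)$. It follows that on $\{\tau=\infty\}$ the sum in \eqref{eq:lowsum}, divided by $\log T$, has lower limit at least $\beta-K\eta$ almost surely. The sum is always nonnegative, so Fatou's lemma gives $\liminf R_T/\log T\ge(1-\eta)(\beta-K\eta)$. Now let $\eta\downarrow0$. \qed

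\subsubsection*{Proof of Theorem \ref{thm:main}}
In view of Theorem \ref{thm:bounds}, it is enough to approximate every schedule at a non-regular $w\in\cW$ by schedules at regular points. Write
\[
G(v):=\conv\big(\{0\}\cup g(v,Z)\big),
\]
and let $\mathbb B$ be the closed unit ball.

By (S), the point $w$ has exactly one supporting vector $n$. The convex cone generated by $G(w)$ thus has the ray through $n$ as its dual cone, and so its interior is the open half-space $\{x:n^tx>0\}$. This half-space contains the compact convex set $Q=\{x:|x|\le M,\ n^tx\ge m\}$. The interior of the cone is the increasing union of the interiors of the sets $NG(w)$. Hence there are $c>0$ and $N$ such that $Q+2c\,\mathbb B\subset NG(w)$.

Put $w'=w-\eta n$, where $0<\eta\le\min\{1,c/(NM)\}$. The sets $NG(w)$ and $NG(w')$ are within Hausdorff distance $c$. Comparing support functions, we get
\begin{equation}\label{eq:Q}
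Q+c\,\mathbb B\subset NG(w').
\end{equation}

Let $\rho\in\cP(w)$. Then $\int g(w',z)\rho(dz)=-\eta x$, where $x=\bar An$ and $\bar A\in\cH$ is an average of Hessians along the segment from $w$ to $w'$. In particular $x\in Q$. By \eqref{eq:Q}, there is a nonnegative measure $\nu$ of mass at most $N$ with $\int g(w',z)\nu(dz)=x$. Consequently
\[
\rho':=\frac{\rho+\eta\nu}{1+\eta\nu(Z)}\in\cP(w'),
\]
and $\rho'$ is within $N\eta$ of $\rho$ in total variation.

The convex cone generated by the gradients at $w'$ contains both $-x$ and $x+c\,\mathbb B$. It therefore contains a neighborhood of the origin, so $w'$ is regular. Replacing each piece $\rho$ of the given schedule by $\rho'$ produces a schedule at $w'$, and its value tends to that of the given schedule as $\eta\downarrow0$. \qed

\subsubsection*{Proof of Proposition \ref{prop:noise}}
Assumption (A) is clear. For the new loss, $n$ is a supporting vector at $w$ exactly when $n^tg(w,z)\ge\eta$ for all $z$. Suppose that $n_1\ne n_2$ both have this property. Then $0<|n_1+n_2|<2$, and the unit vector $n$ in the direction of $n_1+n_2$ satisfies $n^tg(w,z)>\eta$ for all $z$. Hence $n^t(g(w,z)+\xi)>0$ for all outcomes, and $w$ is not optimal under any distribution. This proves (S). By Theorem \ref{thm:main}, the minimax coefficient of the new loss is its ideal coefficient $\lambda^\eta$.

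Taking $\xi=0$ shows that $\lambda^\eta\ge\lambda$. For the reverse bound, let $\Phi$ be the potential in \eqref{eq:unif}. For small $\eta$ all minimizers for the new loss lie in the ball of radius $r+1$, so the averaged Hessians still belong to $\cH$. Moreover, for small $\eta$, inequality \eqref{eq:unif} holds for the new loss with $3\ve$ in place of $2\ve$. Otherwise, along some sequence $\eta\downarrow0$, the violating points, matrices and $z$-marginals would converge to a triple contradicting \eqref{eq:unif}. Averaging this inequality over a period of any schedule gives $\lambda^\eta\le\lambda+3\ve$. \qed

\subsubsection*{Proof of Theorem \ref{thm:compare}}
We have already noted that $\lambda\ge\lambda_0$. For $\rho\in\cP(w)$, the eigenvalues of $A^{-1}C$ are nonnegative and their sum is at most $2\lambda_0$. Hence $C\preceq2\lambda_0A$. Along any schedule,
\[
\tfrac12\tr[H(s)^{-1}C_s]\le\lambda_0\tr[H(s)^{-1}A_s]=\lambda_0\Big(d+\frac{d}{ds}\log\det H(s)\Big),
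\]
and averaging over a period gives $\lambda\le d\lambda_0$.

If the Hessians are proportional, we may take $B=B(w)\succ0$ and write $A_s=a_sB$ and $H(s)=\alpha(s)B$, where $\alpha'=a_s-\alpha$. Since $\frac12\tr(B^{-1}C_s)\le\lambda_0a_s$,
\[
\tfrac12\tr[H(s)^{-1}C_s]\le\lambda_0\frac{a_s}{\alpha(s)}=\lambda_0\Big(1+\frac{d}{ds}\log\alpha(s)\Big).
\]
Thus $\lambda=\lambda_0$. The limit of $R_T/\log T$ follows from Theorem \ref{thm:bounds}(i), Theorem \ref{thm:iid} and $R_T\ge R_T^{\rm iid}$. \qed

\subsubsection*{Proof of Lemma \ref{lem:local}}
At $w=0$ the gradients are the $u_z$ and the Hessians are the $A_z$, whatever $\kappa$ is. The $u_z$ form a symmetric spanning set, so $0$ belongs to $\cW$ and is regular.

Let $\rho\in\cP(w)$. The inner product of $w$ with the equation $\int(u_z+A_zw)\,d\rho+\kappa|w|^2w=0$ gives $|w|^3\le\max_z|u_z|/\kappa$. Let $\tilde\rho\in\cP(0)$ be the average of $\rho$ and its image under the involution. The penalty is convex, so $A(w,\rho)\succeq A(0,\tilde\rho)$. The penalty does not depend on $z$, so $C(w,\rho)$ is the covariance matrix of $u_z+A_zw$. For $\kappa\ge1$ it follows that
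\[
C(w,\rho)\preceq\int(u_z+A_zw)(u_z+A_zw)^t\,d\rho\preceq C(0,\tilde\rho)+K\kappa^{-1/3}I,
\]
with $K$ independent of $\kappa$.

Apply this to every piece of a schedule at $w$. The symmetrized schedule at $0$ has a smaller $H(s)$, which is still bounded below by $\min_z\lambda_{\min}(A_z)\,I$. Its value is therefore at least the original value minus $K\kappa^{-1/3}$. Hence $\lambda(0)\le\lambda\le\lambda(0)+K\kappa^{-1/3}$. The same comparison for constant schedules gives the claim about $\lambda_0$. \qed

\subsubsection*{Proof of Theorem \ref{thm:poly}}
The loss is \eqref{eq:family} with $u_{(x,\sigma)}=\sigma\phi(x)$ and
\[
A_x=\int_0^\infty\phi(x-u)\phi(x-u)^te^{-u}\,du ,
\]
a positive definite matrix that we define for all real $x$. By Lemma \ref{lem:local} and Theorems \ref{thm:iid} and \ref{thm:bounds}(ii), it is enough to prove that $\lambda_0(0)=d/2$ for every $S$, and that $\liminf_{S\to\infty}\lambda(0)\ge d(d+1)/4$.

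We have $\phi'=N\phi$, where $N$ is a strictly lower triangular matrix. Thus $\phi(x+s)=e^{sN}\phi(x)$ and $A_{x+s}=e^{sN}A_xe^{sN^t}$. The derivative of $A_x$ is therefore $NA_x+A_xN^t$. Integration by parts shows that it also equals $\phi(x)\phi(x)^t-A_x$. Hence
\[
\phi(x)\phi(x)^t=A_x+NA_x+A_xN^t .
\]
This identity is linear, so $C=A+NA+AN^t$ for every $\rho\in\cP(0)$. Consequently $\tr(A^{-1}C)=d+2\tr N=d$, and $\lambda_0(0)=d/2$.

Now take the schedule of period $S$ which, at time $s\in[0,S)$, uses the location $x=s$ and a uniformly random sign. For such $s$,
\[
C_s=\phi(s)\phi(s)^t,\qquad H(s)=\int_0^se^{-v}A_{s-v}\,dv+e^{-s}H(0),
\]
and $H(0)$ is an average of matrices $A_x$ with $x\in[0,S]$. Put
\[
G:=\int_0^\infty e^{-v}A_{-v}\,dv=\int_0^\infty\phi(-y)\phi(-y)^t\,ye^{-y}\,dy\succ0 .
\]
Since $\|A_x\|\le K(1+S)^{2d-2}$ for $|x|\le S$, with $K$ depending only on $d$,
\[
e^{-sN}H(s)e^{-sN^t}\preceq G+Ke^{-s}(1+S)^{2d-2}I .
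\]
As $S\to\infty$, the right side is at most $(1+o(1))G$, uniformly for $\sqrt S\le s<S$. In that range,
\[
\tr[H(s)^{-1}C_s]\ge(1-o(1))\,\phi(0)^tG^{-1}\phi(0).
\]

The quantity $\phi(0)^tG^{-1}\phi(0)$ is the sum of the squares, at $y=0$, of the orthonormal polynomials of degrees $0,\ldots,d-1$ for the weight $ye^{-y}$. These are multiples of the Laguerre polynomials $L_k^{(1)}$, which satisfy $L_k^{(1)}(0)=k+1$ and $\int_0^\infty L_k^{(1)}(y)^2ye^{-y}\,dy=k+1$ \citep[Section 5.1]{Szego}. Hence
\[
\phi(0)^tG^{-1}\phi(0)=\sum_{k=0}^{d-1}(k+1)=\frac{d(d+1)}2 .
\]
The payoff is nonnegative for $s<\sqrt S$, so the value of the schedule is at least $(1-o(1))\,d(d+1)/4$. \qed

\end{document}
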